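\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fb}{f_{\mathrm{b}}}
\newcommand{\fr}{f_{\mathrm{r}}}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of Well/Ill-posedness for Boltzmann]{A Short Proof of the Well/Ill-posedness of the Boltzmann Equation with Soft Potential}
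\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X. Chen, Shen, and Zhang proved that the cutoff Boltzmann equation with soft potential is locally well-posed in a weighted $H^{s}$ space for $s>\frac{d-1}{2}$ and ill-posed for $0\le s<\frac{d-1}{2}$. We give a short, self-contained proof. Both halves rest on one weighted $L^{2}$ estimate in the velocity, which comes from the Cauchy--Schwarz and Ptolemy inequalities. No Strichartz estimate, frequency decomposition, or approximate solution is used. The proof covers all $d\ge2$ and all integrable angular kernels, and it gives ill-posedness at the endpoint $s=\frac{d-1}{2}$ as well.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the Boltzmann equation
\begin{equation}\label{equ:Boltzmann}
\left\{
\begin{aligned}
(\pa_{t}+v\cdot\nabla_{x})f&=Q(f,f)=Q^{+}(f,f)-Q^{-}(f,f),\\
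f(0,x,v)&=f_{0}(x,v),
\end{aligned}
\right.
\end{equation}
for a real-valued density $f(t,x,v)$, with $x,v\in\R^{d}$ and $d\ge2$. The gain and loss terms are
\begin{align*}
Q^{+}(f,g)&=\iint f(v^{*})g(u^{*})B(u-v,\omega)\,du\,d\omega,\\
Q^{-}(f,g)&=f\,\nu[g],\qquad \nu[g](v)=\iint g(u)B(u-v,\omega)\,du\,d\omega,
\end{align*}
where $(u,\omega)$ runs over $\R^{d}\times\mathbb{S}^{d-1}$ and
\[
v^{*}=v+[\omega\cdot(u-v)]\omega,\qquad u^{*}=u-[\omega\cdot(u-v)]\omega.
\]
Define $\theta\in[0,\pi]$ by $\cos\theta=\frac{u-v}{|u-v|}\cdot\omega$. Our assumption on the kernel is
\begin{equation}\label{equ:kernel}
B=|u-v|^{\ga}\bb(\cos\theta),\qquad \bb\ge0,\qquad 0<\n{\bb}_{L^{1}}:=\int_{\mathbb{S}^{d-1}}\bb(\cos\theta)\,d\omega<\infty.
\end{equation}
It holds for every nonzero $\bb$ with Grad's bound $0\le\bb(\cos\theta)\le C|\cos\theta|$.

T. Chen, Denlinger, and Pavlovi\'c \cite{CDP} brought the space-time estimates of Klainerman and Machedon \cite{KM} to this problem, and obtained local well-posedness with $s>\frac{d-1}{2}$ derivatives in $x$ for Maxwellian molecules and hard potentials. Scaling points to the lower index $\frac{d-2}{2}$. Nevertheless, X. Chen and Holmer \cite{CH} showed that $\frac{d-1}{2}$ is the true threshold for the constant kernel in three dimensions, and X. Chen, Shen, and Zhang \cite{CSZ} did the same for soft potentials. Ill-posedness for hard spheres was established recently by X. Chen, Guo, Shen, and Zhang \cite{CGSZ}. These three papers share one scheme: an approximate solution is assembled from many tubes, and a long error analysis turns it into an exact one. Our purpose is to prove the theorem of \cite{CSZ} by a short and direct argument.

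Let $U(t)f(x,v)=f(x-tv,v)$ and $f^{\#}(t)=U(-t)f(t)$. By a solution of \eqref{equ:Boltzmann} we mean a solution of the integral equation
\begin{equation}\label{equ:mild}
f^{\#}(t)=f_{0}+\int_{0}^{t}Q(f,f)^{\#}(\tau)\,d\tau.
\end{equation}
The Sobolev and Fourier restriction norms of \cite{CSZ} are
\[
\n{f}_{L_{v}^{2,r}H_{x}^{s}}=\n{\lra{v}^{r}\lra{\nabla_{x}}^{s}f}_{L_{x,v}^{2}},\qquad
\n{f}_{X^{s,r,b}}=\n{\lra{\tau+\eta\cdot v}^{b}\lra{\eta}^{s}\lra{v}^{r}\hat f(\tau,\eta,v)}_{L^{2}_{\tau,\eta,v}},
\]
with $\hat f$ the Fourier transform in $(t,x)$. Up to a constant, the second one is the norm of $f^{\#}$ in $H_{t}^{b}(\R;L_{v}^{2,r}H_{x}^{s})$. The restrictions to $[-T,T]$ form the space $X_{T}^{s,r,b}$. We fix any $b\in(\frac12,1)$.

\begin{definition}
Equation \eqref{equ:Boltzmann} is locally well-posed in $L_{v}^{2,r}H_{x}^{s}$ if every $R>0$ admits a time $T>0$ with the following properties.
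\begin{enumerate}
\item[(a)] Each $f_{0}$ with $\n{f_{0}}_{L_{v}^{2,r}H_{x}^{s}}\le R$ gives rise to exactly one solution in the class $C([-T,T];L_{v}^{2,r}H_{x}^{s})\cap X_{T}^{s,r,b}$. If $f_{0}\ge0$, then $f(t)\ge0$ for $0\le t\le T$.\footnote{The definition in \cite{CSZ} does not specify the sign of $t$ here, but only $t\ge0$ can be meant. If $f_{0}=e^{-|x|^{2}}1_{\{|v|\le1\}}$, then $f^{\#}(t)=tQ^{+}(f_{0},f_{0})+o(t)$ in $L^{2}(\{|v|>1\})$, and $Q^{+}(f_{0},f_{0})$ is nonnegative and not identically zero there.}
\item[(b)] The map $f_{0}\mapsto f$ is uniformly continuous from this ball to $C([-T,T];L_{v}^{2,r}H_{x}^{s})$.
\end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $d\ge2$ and $\frac{1-d}{2}\le\ga\le0$, and assume \eqref{equ:kernel}.
\begin{enumerate}
\item[$(1)$] If $s>\frac{d-1}{2}$, then \eqref{equ:Boltzmann} is locally well-posed in $L_{v}^{2,s+\ga}H_{x}^{s}$, with a Lipschitz solution map.
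\item[$(2)$] If $0\le s_{0}\le\frac{d-1}{2}$ and $r_{0}\ge0$, then the solution map is not uniformly continuous in $L_{v}^{2,r_{0}}H_{x}^{s_{0}}$. More precisely, there are negative times $t_{0}^{M}\nearrow0$, indexed by the integers $M\gg1$, and nonnegative solutions $f^{M},g^{M}\in C([t_{0}^{M},0];L_{v}^{2,r_{0}}H_{x}^{s_{0}})$ with $C_{c}^{\infty}$ data at $t_{0}^{M}$, such that
\begin{gather*}
\n{f^{M}(t)}_{L_{v}^{2,r_{0}}H_{x}^{s_{0}}}\sim\n{g^{M}(t)}_{L_{v}^{2,r_{0}}H_{x}^{s_{0}}}\sim1\qquad\text{for }t_{0}^{M}\le t\le0,\\
\n{f^{M}(t_{0}^{M})-g^{M}(t_{0}^{M})}_{L_{v}^{2,r_{0}}H_{x}^{s_{0}}}\le\frac1M,\qquad
\n{f^{M}(0)-g^{M}(0)}_{L_{v}^{2,r_{0}}H_{x}^{s_{0}}}\sim1.
\end{gather*}
\end{enumerate}
\end{theorem}

The main theorem of \cite{CSZ} is the case $d=2,3$, $\bb\le C|\cos\theta|$, $s_{0}<\frac{d-1}{2}$, $r_{0}=\max\{0,s_{0}+\ga\}$, with $\frac{1}{\ln\ln M}$ in place of $\frac1M$. The endpoint $s_{0}=\frac{d-1}{2}$ is not covered by \cite{CH,CSZ,CGSZ}, and we have not found it elsewhere. Those papers also produce solutions whose norm drops by an unbounded factor. The theorem does not require this, and we do not prove it.

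As in \cite{CSZ}, the argument applies to a kernel of mixed type.

\begin{corollary}\label{cor:mixed}
Part $(2)$ of Theorem \ref{thm:main} remains true for $d=3$ and the kernel $B=\min\{|u-v|,|u-v|^{-1}\}\bb(\cos\theta)$.
\end{corollary}

\subsection{Outline of the Paper}

Section \ref{sec:well} proves part (1). The proof in \cite{CSZ} combines Bobylev's identity, the endpoint Strichartz estimate, an inequality of Alonso and Carneiro \cite{AC}, and a Littlewood--Paley decomposition in two variables. We treat $v$ and $x$ one at a time instead. Section \ref{sec:velocity} bounds $Q^{\pm}$ on a weighted $L_{v}^{2}$ space. Section \ref{sec:spacetime} bounds the product of two profiles that travel with different velocities. Section \ref{sec:proof well} concludes by iteration.

Several ingredients have precedents. The gain from the relative velocity and its transfer from free solutions are in the spirit of \cite{KM,CDP}. They appear explicitly, in other spaces, in the work of Hu, Liu, Peng, and Zhou \cite{HLPZ} and of Niesdroy \cite{N}. Our space $Y$ has the same form as the one in \cite{N}, and \cite{HLPZ} also treats the gain term by H\"older's inequality in $u$. The changes of variables \eqref{equ:change} are classical; compare \cite{ADVW,AC}. Angular factors are extracted from polynomial weights in, for example, \cite{AMSY}. What we add is that Ptolemy's inequality supplies exactly the factors that \eqref{equ:change} requires.

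Section \ref{sec:ill} proves part (2). The mechanism is that of \cite{CH,CSZ}: thin tubes $\fb$ of small Sobolev norm meet at the origin, where they deplete a slow bump $\fr$ of norm one. As in \cite{CGSZ}, our tubes have unit length and speed, and we solve forward in time. The simplification is in how the solution is controlled. The data are given in Section \ref{sec:data}. In Section \ref{sec:Z} we introduce a norm in which they are bounded and the equation can be solved directly. That norm bounds the Sobolev norm of the \emph{entire} gain term. Hence, in Section \ref{sec:proof ill}, the depletion is read off from the exact solution, and there are no error terms to estimate.

The textbook inequalities that we use are listed in Appendix \ref{sec:appendix}. Implicit constants may depend on $d$, $\bb$, and the exponents.

\section{Well-posedness}\label{sec:well}

The goal is the space-time bilinear estimate of Proposition \ref{prop:bilinear}. We write $Q_{\ka}^{\pm}$ and $\nu_{\ka}$ for the operators with kernel $|u-v|^{\ka}\bb(\cos\theta)$, and omit the subscript when $\ka=\ga$. Capital letters $F,G$ denote functions of $v$ alone.

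\subsection{Bilinear Estimate in the Velocity Variable}\label{sec:velocity}

\begin{lemma}\label{lem:velocity}
If $-\frac d2<\ka\le0$ and $r>\frac d2+\ka$, then
\[
\n{\lra{v}^{r}Q_{\ka}^{\pm}(F,G)}_{L^{2}}\lesssim\n{\lra{v}^{r}F}_{L^{2}}\n{\lra{v}^{r}G}_{L^{2}}.
\]
\end{lemma}

\begin{proof}
For later use, we begin with an arbitrary weight $w>0$. Set
\[
S_{w}^{-}=\sup_{v}\int\frac{|u-v|^{2\ka}}{w(u)^{2}}\,du,\qquad
S_{w}^{+}=\sup_{v}\iint\frac{|u-v|^{2\ka}\lra{v}^{2r}}{w(v^{*})^{2}w(u^{*})^{2}}\,\bb\,du\,d\omega.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{equ:CS-}
\n{\nu_{\ka}[G]}_{L^{\infty}}^{2}\lesssim S_{w}^{-}\n{wG}_{L^{2}}^{2}
\end{equation}
and
\[
\lra{v}^{2r}|Q_{\ka}^{+}(F,G)(v)|^{2}\le S_{w}^{+}\iint|(wF)(v^{*})|^{2}\,|(wG)(u^{*})|^{2}\,\bb\,du\,d\omega.
\]
For fixed $\omega$, the map $(u,v)\mapsto(u^{*},v^{*})$ is a linear isometry that reverses the sign of $\cos\theta$. Integrating in $v$, we therefore get
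\begin{equation}\label{equ:CS+}
\n{\lra{v}^{r}Q_{\ka}^{+}(F,G)}_{L^{2}}^{2}\lesssim S_{w}^{+}\n{wF}_{L^{2}}^{2}\n{wG}_{L^{2}}^{2}.
\end{equation}
It remains to show that $S_{w}^{\pm}<\infty$ for $w=\lra{\cdot}^{r}$.

\textbf{The loss term.} The function $k(z)=|z|^{2\ka}\lra{z}^{-2r}$ is integrable. The integrand of $S_{w}^{-}$ is at most $k(u-v)$ if $|u-v|\le|u|$, and at most $k(u)$ otherwise. So $S_{w}^{-}\le2\n{k}_{L^{1}}$.

\textbf{The gain term.} Write $u=v+\rho\sigma$ with $\rho>0$ and $|\sigma|=1$. Then $|u^{*}-v^{*}|=\rho$ and
\[
v^{*}=v+\rho|\cos\theta|\,e_{1},\qquad u^{*}=v+\rho\sin\theta\,e_{2},
\]
where the unit vectors $e_{i}=e_{i}(\sigma,\omega)$ are defined almost everywhere and rotate with the pair $(\sigma,\omega)$. The image of the measure $\bb(\sigma\cdot\omega)\,d\sigma\,d\omega$ under $e_{i}$ is thus rotation invariant, so it equals $\n{\bb}_{L^{1}}$ times the surface measure. Rescaling $\rho$, we find for every $\Phi\ge0$ that
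\begin{equation}\label{equ:change}
\begin{aligned}
\iint|u-v|^{2\ka}|\cos\theta|^{d+2\ka}\,\Phi(v^{*})\,\bb\,du\,d\omega&=\n{\bb}_{L^{1}}\int|u-v|^{2\ka}\Phi(u)\,du,\\
\iint|u-v|^{2\ka}(\sin\theta)^{d+2\ka}\,\Phi(u^{*})\,\bb\,du\,d\omega&=\n{\bb}_{L^{1}}\int|u-v|^{2\ka}\Phi(u)\,du.
\end{aligned}
\end{equation}
Now apply Ptolemy's inequality \eqref{equ:Ptolemy} to the points $(v,1)$, $(v^{*},1)$, $(u^{*},1)$ of $\R^{d+1}$. After division by $\rho\lra{v^{*}}\lra{u^{*}}$, it reads
\begin{equation}\label{equ:weights}
\frac{\lra{v}}{\lra{v^{*}}\lra{u^{*}}}\le\frac{|\cos\theta|}{\lra{v^{*}}}+\frac{\sin\theta}{\lra{u^{*}}}.
\end{equation}
We raise this to the power $2r>d+2\ka$ and use \eqref{equ:change} with $\Phi=\lra{\cdot}^{-2r}$. The result is
\begin{equation}\label{equ:S+}
S_{\lra{\cdot}^{r}}^{+}\le2^{2r+1}\n{\bb}_{L^{1}}\,S_{\lra{\cdot}^{r}}^{-}<\infty,
\end{equation}
and the lemma follows.
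\end{proof}

\subsection{Bilinear Estimate in Space-time}\label{sec:spacetime}

\begin{lemma}\label{lem:product}
Let $2<q<\infty$ and $s>\frac d2-\frac1q$. For $u\ne v$,
\[
\n{\phi(x-tv)\psi(x-tu)}_{L_{t}^{2}([-1,1];H_{x}^{s})}\lesssim|u-v|^{-\frac1q}\n{\phi}_{H^{s}}\n{\psi}_{H^{s}}.
\]
\end{lemma}

\begin{proof}
After translating $x$ by $tu$ and rotating, we may assume that $u=0$ and $v=(\rho,0,\dots,0)$ with $\rho>0$. Write $\eta=(\eta_{1},\eta')$. Up to a constant, the Fourier transform of the product in $x$ is
\[
P(t,\xi)=\int e^{-it\rho\eta_{1}}\hat\phi(\eta)\hat\psi(\xi-\eta)\,d\eta.
\]
Put $\Psi(\xi,\eta)=\lra{\eta}^{s}|\hat\phi(\eta)|\lra{\xi-\eta}^{s}|\hat\psi(\xi-\eta)|$ and $\frac1m=\frac12-\frac1q=\frac{1}{q'}-\frac12$. We apply the Hausdorff--Young inequality \eqref{equ:HY} in $\eta_{1}$, the bound $\lra{\xi}^{s}\lesssim\lra{\eta}^{s}+\lra{\xi-\eta}^{s}$, and H\"older's inequality:
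\begin{align*}
\lra{\xi}^{s}\n{P(\cdot,\xi)}_{L_{t}^{q}(\R)}
&\lesssim\rho^{-\frac1q}\big\Vert(\lra{\eta}^{-s}+\lra{\xi-\eta}^{-s})\Psi(\xi,\eta)\big\Vert_{L_{\eta_{1}}^{q'}L_{\eta'}^{1}}\\
&\lesssim\rho^{-\frac1q}\n{\lra{\eta}^{-s}}_{L_{\eta_{1}}^{m}L_{\eta'}^{2}}\n{\Psi(\xi,\cdot)}_{L^{2}}.
\end{align*}
Here $\n{\lra{\eta}^{-s}}_{L_{\eta'}^{2}}=C\lra{\eta_{1}}^{\frac{d-1}{2}-s}$ lies in $L^{m}(\R)$, because $s-\frac{d-1}{2}>\frac1m$. To finish, bound the $L_{t}^{2}([-1,1])$ norm by the $L_{t}^{q}$ norm and take the $L_{\xi}^{2}$ norm.
\end{proof}

Let $I\subset[-1,1]$ be a closed interval containing $0$. Let $E$ be a Banach space, continuously embedded in $L_{x,v}^{2}$ and containing $e^{-|x|^{2}-|v|^{2}}$, on which $U(t)$ is a strongly continuous group of isometries. We denote by $Y=Y(I;E)$ the Banach space of those $f$ for which $f^{\#}\in W^{1,1}(I;E)$, with
\[
\n{f}_{Y}=\n{f(0)}_{E}+\n{\pa_{t}f^{\#}}_{L^{1}(I;E)}.
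\]
Then $Y\subset C(I;E)$ and $\sup_{I}\n{f(t)}_{E}\le\n{f}_{Y}$.

\begin{proposition}\label{prop:bilinear}
Let $s>\frac{d-1}{2}$, $\frac{1-d}{2}\le\ga\le0$, and $\cH=L_{v}^{2,s+\ga}H_{x}^{s}$. Then
\begin{equation}\label{equ:bilinear}
\n{Q^{\pm}(f,g)}_{L^{2}(I;\cH)}\lesssim\n{f}_{Y(I;\cH)}\n{g}_{Y(I;\cH)},
\end{equation}
uniformly in $I$. The same holds with the $X^{s,s+\ga,b}$ norms on the right.
\end{proposition}

\begin{proof}
In both cases $f$ is a superposition of free solutions:
\[
f(t)=\int\alpha(t,\tau)\,U(t)h_{\tau}\,d\mu(\tau),\qquad|\alpha|\le1,\qquad\int\n{h_{\tau}}_{\cH}\,d\mu(\tau)\lesssim\n{f}.
\]
For $Y$, this is the formula $f^{\#}(t)=f(0)+\int_{0}^{t}\pa_{\tau}f^{\#}\,d\tau$, with $\mu$ a point mass plus Lebesgue measure. For $X^{s,s+\ga,b}$, it is Fourier inversion of $f^{\#}$ in $t$, followed by Cauchy--Schwarz with $b>\frac12$. Put $F(v)=\int\n{h_{\tau}(\cdot,v)}_{H^{s}}\,d\mu(\tau)$, so that $\n{\lra{v}^{s+\ga}F}_{L^{2}}\lesssim\n{f}$. Define $G$ from $g$ in the same way.

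Choose $q\in(2,\infty)$ with $s>\frac d2-\frac1q$, and let $\ka=\ga-\frac1q$. By Lemma \ref{lem:product} and Minkowski's inequality,
\[
\n{f(t,x,v)g(t,x,u)}_{L_{t}^{2}(I;H_{x}^{s})}\lesssim|u-v|^{-\frac1q}F(v)G(u).
\]
Since $|u^{*}-v^{*}|=|u-v|$, integration against $B$ yields
\[
\n{Q^{\pm}(f,g)(t,x,v)}_{L_{t}^{2}(I;H_{x}^{s})}\lesssim Q_{\ka}^{\pm}(F,G)(v).
\]
We have $\ka>\ga-\frac12\ge-\frac d2$ and $s+\ga>\frac d2+\ka$, so Lemma \ref{lem:velocity} with $r=s+\ga$ gives the estimate. The same bounds show that the collision integrals converge absolutely almost everywhere.
\end{proof}

\subsection{Proof of Well-posedness}\label{sec:proof well}

The next lemma serves for both parts of the theorem. It uses the classical device of keeping the loss term implicit in order to preserve the sign; compare \cite{KS}.

\begin{lemma}\label{lem:iteration}
Suppose that for all $f,g\in Y=Y(I;E)$ the collision integrals converge absolutely almost everywhere and
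\[
\n{Q^{\pm}(f,g)}_{L^{1}(I;E)}\le K\n{f}_{Y}\n{g}_{Y}.
\]
If $\n{f_{0}}_{E}\le R$ and $12KR\le1$, then \eqref{equ:mild} has a solution with $\n{f}_{Y}\le2R$. Two such solutions obey $\n{f-g}_{Y}\le3\n{f_{0}-g_{0}}_{E}$. If $f_{0}\ge0$, then for $t\ge0$,
\begin{equation}\label{equ:depletion}
0\le f^{\#}(t)\le\exp\Big[-\int_{0}^{t}\nu[f]^{\#}\,d\tau\Big]f_{0}+\int_{0}^{t}Q^{+}(f,f)^{\#}\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $D^{\pm}(f,g)=U(t)\int_{0}^{t}Q^{\pm}(f,g)^{\#}\,d\tau$. These bilinear maps on $Y$ have norm at most $K$. If $\n{g}_{Y}\le2R$, then $D^{-}(\cdot,g)$ has norm at most $\frac16$, so the linear equation
\[
f+D^{-}(f,g)=U(t)f_{0}+D^{+}(g,g)
\]
has a unique solution $f=\Gamma g\in Y$. On the ball of radius $2R$,
\[
\n{\Gamma g}_{Y}\le\tfrac65(R+4KR^{2})\le2R,\qquad
\n{\Gamma g_{1}-\Gamma g_{2}}_{Y}\le\tfrac65\cdot6KR\,\n{g_{1}-g_{2}}_{Y}.
\]
As $\frac65\cdot6KR\le\frac35$, the map $\Gamma$ has a fixed point, which solves \eqref{equ:mild}. For two solutions in the ball we have $\n{f-g}_{Y}\le\n{f_{0}-g_{0}}_{E}+8KR\n{f-g}_{Y}$, which gives the Lipschitz bound.

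Let $\varphi=e^{-|x|^{2}-|v|^{2}}$. Then $\varphi\,\nu[g]^{\#}=Q^{-}(U(t)\varphi,g)^{\#}$ lies in $L^{1}(I;L^{2}_{x,v})$, so $\nu[g]^{\#}$ is integrable in $t$ for almost every $(x,v)$. For fixed $(x,v)$, the equation for $(\Gamma g)^{\#}$ is a scalar linear ODE, whence
\[
(\Gamma g)^{\#}(t)=e^{-\int_{0}^{t}\nu[g]^{\#}}f_{0}+\int_{0}^{t}e^{-\int_{\tau}^{t}\nu[g]^{\#}}Q^{+}(g,g)^{\#}(\tau)\,d\tau.
\]
If $f_{0}\ge0$, this shows that the iterates $\Gamma^{n}0$, and hence their limit $f$, are nonnegative for $t\ge0$. Taking $g=f$ gives \eqref{equ:depletion}.
\end{proof}

\begin{proof}[\textbf{Proof of Well-posedness in Theorem \ref{thm:main}}]
By \eqref{equ:bilinear}, the hypothesis of Lemma \ref{lem:iteration} holds for $E=\cH$ with $K=C|I|^{\frac12}$. Taking $I=[-T,T]$ with $T=c\lra{R}^{-2}$, we obtain existence, nonnegativity, and Lipschitz dependence. Moreover, $\pa_{t}f^{\#}=Q(f,f)^{\#}\in L^{2}(I;\cH)$. Thus $f^{\#}\in H^{1}(I;\cH)$, and $f\in X_{T}^{s,s+\ga,b}$.

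Conversely, by Proposition \ref{prop:bilinear}, any solution in $X_{T}^{s,s+\ga,b}$ has $Q(f,f)\in L^{2}(I;\cH)$ and so belongs to $Y(I;\cH)$. If two solutions $f,g\in Y(I;\cH)$ agree at $t=0$, then on any subinterval $J\ni0$,
\[
\n{f-g}_{Y(J;\cH)}\lesssim|J|^{\frac12}\big(\n{f}_{Y(I;\cH)}+\n{g}_{Y(I;\cH)}\big)\n{f-g}_{Y(J;\cH)}.
\]
Hence they agree near $0$. By time translation, the closed set $\{t:f(t)=g(t)\}$ is open in $I$. This proves uniqueness.
\end{proof}

\section{Ill-posedness}\label{sec:ill}

We compare the solutions with data $\fr+\fb$ and $\fr$. The function $\fb$ has Sobolev norm $O(M^{-1})$, yet it creates a collision frequency of size $M$ on the support of $\fr$. In a time of order $M^{-1}$ it therefore removes a fixed fraction of $\fr$.

In this section $0\le s_{0}\le\frac{d-1}{2}$, $r_{0}\ge0$, and
\[
\cH=L_{v}^{2,r_{0}}H_{x}^{s_{0}},\qquad r=r_{0}+d,\qquad\frac1p=\frac12-\frac{s_{0}}{d}.
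\]
By \eqref{equ:Sobolev}, $\cH$ embeds in $L_{v}^{2}L_{x}^{p}$. The implicit constants do not depend on the parameters $M,N,\ell,\delta,\ve$ below.

\subsection{Construction of the Initial Data}\label{sec:data}

In any dimension, let $\chi$ be a smooth radial function with $0\le\chi\le1$, equal to $1$ for $|y|\le\frac12$ and to $0$ for $|y|\ge1$. On $\R^{d-1}$, the functions $\chi(jy)$, $j=1,2,\dots$, are bounded in $H^{\frac{d-1}{2}}$ by scaling and tend to $0$ in $L^{2}$. So they tend to $0$ weakly in $H^{\frac{d-1}{2}}$. Given $M\gg1$, Mazur's lemma provides a finite convex combination $\zeta$ of them with
\[
\n{\zeta}_{H^{s_{0}}(\R^{d-1})}\le M^{-2}.
\]
(If $s_{0}<\frac{d-1}{2}$, a single $\chi(jy)$ will do.) The function $\zeta$ is radial, $0\le\zeta\le1$, and $\zeta(y)=1$ for $|y|\le2\ell$, for some $\ell\in(0,\frac18]$.

Fix a smooth $a\ge0$ supported in $\{\frac12\le|v|\le1\}$ with $\int a=1$. Let $P_{v}$ and $P_{v}^{\perp}$ be the orthogonal projections onto $\R v$ and $v^{\perp}$. For $N\ge\ell^{-1}$ to be chosen later, set
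\begin{equation}\label{equ:data}
\fb(x,v)=M\zeta(P_{v}^{\perp}x)\chi(P_{v}x)a(v),\qquad
\fr(x,v)=\ell^{s_{0}-\frac d2}N^{\frac d2}\chi(x/\ell)\chi(Nv).
\end{equation}
Both functions are nonnegative and belong to $C_{c}^{\infty}$.

\begin{lemma}[Bounds on $\fb$ and $\fr$]\label{lem:data}
We have
\begin{equation}\label{equ:data,H}
\n{\fb(\cdot,v)}_{H^{s_{0}}}\lesssim M^{-1}a(v),\qquad\n{\fb}_{\cH}\lesssim M^{-1},\qquad\n{\fr}_{\cH}\sim\n{\fr}_{L_{v}^{2}L_{x}^{p}}\sim1.
\end{equation}
Moreover, with $c_{0}=2^{\ga-1}\n{\bb}_{L^{1}}$,
\begin{equation}\label{equ:frequency}
\nu[U(t)\fb]^{\#}\ge2c_{0}M\quad\text{on }\operatorname{supp}\fr,\qquad0\le t\le\tfrac14.
\end{equation}
\end{lemma}

\begin{proof}
Up to a rotation, $\fb(\cdot,v)$ is $Ma(v)\chi(x_{1})\zeta(x')$. Since $\lra{\eta}\le\lra{\eta_{1}}\lra{\eta'}$, the bounds on $\fb$ follow. Those on $\fr$ follow by scaling.

Let $(x,v)\in\operatorname{supp}\fr$, so that $|x|,|v|\le\ell$, and let $u\in\operatorname{supp}a$. The point $y=x+tv-tu$ satisfies $|P_{u}^{\perp}y|\le|x+tv|\le2\ell$ and $|y|\le\frac12$. Hence $\fb(y,u)=Ma(u)$, and
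\[
\nu[U(t)\fb](x+tv,v)=M\nu[a](v).
\]
As $\frac14\le|u-v|\le2$ for $u\in\operatorname{supp}a$, we have $\nu[a](v)\ge2c_{0}$.
\end{proof}

\subsection{$Z$-norm Bounds on the Collision Operator}\label{sec:Z}

The bump $\fr$ is tall, but it occupies very few velocities. We choose a norm that discounts those velocities. For $0<\delta\le1$, let
\[
w(v)=\lra{v}^{r}\quad\text{if }|v|>N^{-1},\qquad w(v)=\delta\lra{v}^{r}\quad\text{if }|v|\le N^{-1}.
\]
Let $\cA=H^{s_{0}}(\R^{d})\cap C_{0}(\R^{d})$ and $Z=L^{2}(w^{2}dv;\cA)$, with the norms
\begin{equation}\label{equ:Z}
\n{\phi}_{\cA}=M\n{\phi}_{H^{s_{0}}}+M^{-1}\n{\phi}_{L^{\infty}},\qquad
\n{f}_{Z}=\big\Vert w(v)\n{f(\cdot,v)}_{\cA}\big\Vert_{L_{v}^{2}}.
\end{equation}
Translations act isometrically and continuously on $\cA$, so $Z$ is an admissible choice of $E$ in Lemma \ref{lem:iteration}. Also,
\begin{equation}\label{equ:Z to H}
\n{f}_{\cH}\le(M\delta)^{-1}\n{f}_{Z}.
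\end{equation}
The point of the next lemma is that the factor $\delta^{-1}$ is absent from \eqref{equ:Z,gain}.

\begin{lemma}[Bilinear $Z$-norm estimates]\label{lem:Z}
There is $N_{0}(\delta)$ such that, for $N\ge N_{0}(\delta)$,
\begin{align}
\n{Q^{\pm}(f,g)}_{Z}&\lesssim M\n{f}_{Z}\n{g}_{Z},\label{equ:Z,closed}\\
\n{Q^{+}(f,g)}_{\cH}&\lesssim\n{f}_{Z}\n{g}_{Z},\label{equ:Z,gain}\\
\n{\nu[g]}_{L_{x,v}^{\infty}}&\lesssim M\n{g}_{Z}.\label{equ:Z,nu}
\end{align}
\end{lemma}

\begin{proof}
We first show that the quantities $S_{w}^{\pm}$ from the proof of Lemma \ref{lem:velocity}, with $\ka=\ga$, are $O(1)$ for large $N$. Put $\beta=d+2\ga\ge1$. Since
\[
\sup_{v}\int_{|u|\le N^{-1}}|u-v|^{2\ga}\,du\lesssim N^{-\beta},
\]
we have $S_{w}^{-}\lesssim1+\delta^{-2}N^{-\beta}$.

In $S_{w}^{+}$, the region where $|v^{*}|,|u^{*}|>N^{-1}$ contributes $O(1)$ by \eqref{equ:S+}. The region
\[
\Theta_{N}=\{\min(|\cos\theta|,\sin\theta)\le N^{-\frac12}\}
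\]
contributes $O(\delta^{-4}\n{\bb1_{\Theta_{N}}}_{L^{1}})$, by \eqref{equ:S+} for the kernel $\bb1_{\Theta_{N}}$. In the remaining region, the quotient in \eqref{equ:weights} is at most $2$, both angular factors in \eqref{equ:change} are at least $N^{-\beta/2}$, and $v^{*}$ or $u^{*}$ lies in the ball $\{|\cdot|\le N^{-1}\}$. We use \eqref{equ:change} with $\Phi$ the indicator of this ball. Altogether,
\[
S_{w}^{+}\lesssim1+\delta^{-4}\big(\n{\bb1_{\Theta_{N}}}_{L^{1}}+N^{-\beta/2}\big).
\]
The bracket tends to $0$ as $N\to\infty$. So for $N\ge N_{0}(\delta)$, \eqref{equ:CS-} and \eqref{equ:CS+} give
\begin{equation}\label{equ:w bounds}
\n{\nu[G]}_{L^{\infty}}\lesssim\n{wG}_{L^{2}},\qquad\n{\lra{v}^{r}Q^{+}(F,G)}_{L^{2}}\lesssim\n{wF}_{L^{2}}\n{wG}_{L^{2}}.
\end{equation}

Now take $F(v)=\n{f(\cdot,v)}_{\cA}$ and $G(v)=\n{g(\cdot,v)}_{\cA}$. The product estimate \eqref{equ:Moser} implies $\n{\phi\psi}_{\cA}\lesssim M\n{\phi}_{\cA}\n{\psi}_{\cA}$, and hence
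\[
M\n{Q^{\pm}(f,g)(\cdot,v)}_{H^{s_{0}}}\le\n{Q^{\pm}(f,g)(\cdot,v)}_{\cA}\lesssim MQ^{\pm}(F,G)(v).
\]
Both $w$ and $\lra{v}^{r_{0}}$ are at most $\lra{v}^{r}$, so \eqref{equ:w bounds} yields \eqref{equ:Z,closed} and \eqref{equ:Z,gain}. It also yields \eqref{equ:Z,nu}, because $|g|\le MG$.
\end{proof}

We now fix the parameters:
\[
\delta=\ell^{d}M^{-2},\qquad N=\max\{N_{0}(\delta),\ell^{-1}\}.
\]
On the support of $\fr$ we have $w\lesssim\delta$. Thus \eqref{equ:data} and \eqref{equ:data,H} give
\begin{equation}\label{equ:data,Z}
\n{\fb}_{Z}\lesssim1,\qquad\n{\fr}_{Z}\lesssim\delta\big(M+M^{-1}\ell^{s_{0}-\frac d2}\big)\lesssim\delta M\ell^{-\frac d2}=\delta^{\frac12}\le M^{-1}.
\end{equation}

\subsection{Proof of Ill-posedness}\label{sec:proof ill}

\begin{proof}[\textbf{Proof of Ill-posedness in Theorem \ref{thm:main}}]
Let $T=\ve/M$, where $\ve\in(0,\frac14]$ is a small constant. By \eqref{equ:Z,closed}, Lemma \ref{lem:iteration} applies with $E=Z$, $I=[0,T]$, and $K=C\ve$. In view of \eqref{equ:data,Z}, it provides nonnegative solutions $f,g\in C([0,T];Z)$ with
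\[
f(0)=\fr+\fb,\qquad g(0)=\fr,\qquad\n{f(t)}_{Z}\lesssim1,\qquad\n{g(t)}_{Z}\lesssim\delta^{\frac12}.
\]
By \eqref{equ:Z to H}, both belong to $C([0,T];\cH)$.

\textbf{The solution $g$ is almost free.} From \eqref{equ:Z to H} and \eqref{equ:Z,closed} we get $\n{Q(g,g)}_{\cH}\lesssim\delta^{-1}\n{g}_{Z}^{2}\lesssim1$. Therefore
\begin{equation}\label{equ:g}
\n{g^{\#}(t)-\fr}_{\cH}\lesssim M^{-1},\qquad0\le t\le T.
\end{equation}

\textbf{The solution $f$ loses a fixed fraction of $\fr$.} By \eqref{equ:mild}, \eqref{equ:Z,closed}, and \eqref{equ:data,Z},
\[
\n{f(t)-U(t)\fb}_{Z}\lesssim M^{-1}+\ve.
\]
Together with \eqref{equ:frequency} and \eqref{equ:Z,nu}, this gives
\[
\nu[f]^{\#}\ge2c_{0}M-CM(M^{-1}+\ve)\ge c_{0}M\quad\text{on }[0,T]\times\operatorname{supp}\fr,
\]
once $\ve$ is fixed small enough, independently of $M$, and $M$ is large. Since $\nu[f]\ge0$ everywhere, \eqref{equ:depletion} implies
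\[
f^{\#}(T)\le e^{-c_{0}\ve}\fr+h,\qquad h=\fb+\int_{0}^{T}Q^{+}(f,f)^{\#}\,dt.
\]
Here $\n{h}_{\cH}\lesssim M^{-1}$, by \eqref{equ:data,H} and \eqref{equ:Z,gain}.

\textbf{Separation.} We rearrange the last inequality as
\[
0\le(1-e^{-c_{0}\ve})\fr\le(g-f)^{\#}(T)+\big(\fr-g^{\#}(T)\big)+h.
\]
Take the $L_{v}^{2}L_{x}^{p}$ norm, and use \eqref{equ:data,H} on the left and $\cH\hookrightarrow L_{v}^{2}L_{x}^{p}$ on the right. We obtain
\[
1-e^{-c_{0}\ve}\lesssim\n{f(T)-g(T)}_{\cH}+M^{-1}.
\]
So $\n{f(T)-g(T)}_{\cH}\ge c_{1}$ for all large $M$, with $c_{1}>0$ independent of $M$. We may assume that $c_{1}\le\frac12\n{\fr}_{\cH}$. On the other hand, $\n{f(0)-g(0)}_{\cH}=\n{\fb}_{\cH}\lesssim M^{-1}$.

Let $T_{M}\in(0,\ve/M]$ be the first time at which $\n{f(t)-g(t)}_{\cH}=c_{1}$. On $[0,T_{M}]$, \eqref{equ:g} gives $\n{g(t)}_{\cH}=\n{\fr}_{\cH}+O(M^{-1})$, so both solutions have norm $\sim1$ there. Set
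\[
t_{0}^{M}=-T_{M},\qquad f^{M}(t)=f(t+T_{M}),\qquad g^{M}(t)=g(t+T_{M}).
\]
After passing to a subsequence and relabeling, $t_{0}^{M}$ increases to $0$ and the initial distance is at most $\frac1M$. This proves part (2).
\end{proof}

\begin{remark}
The functions $f$ and $g$ are the unique regular solutions with their data. To see this, add $\lambda\n{\phi}_{H^{d}}$ to the norm of $\cA$, with $\lambda>0$ so small that \eqref{equ:data,Z} persists. The proof is unchanged, and it now places $f$ and $g$ in $Y([0,T];L_{v}^{2,d+\ga}H_{x}^{d})$. Uniqueness in that class was shown in Section \ref{sec:proof well}.
\end{remark}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:mixed}}]
The kernel lies between $0$ and $|u-v|^{-1}\bb$, so Lemma \ref{lem:Z} holds by comparison with the case $\ga=-1$. Lemma \ref{lem:iteration} uses only $B\ge0$. Finally, $B\ge\frac14\bb$ when $\frac14\le|u-v|\le2$, so \eqref{equ:frequency} holds with $c_{0}=\frac18\n{\bb}_{L^{1}}$. The proof above then applies.
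\end{proof}

\appendix
\section{Standard Inequalities}\label{sec:appendix}

\textbf{Ptolemy's inequality.} For $x,y,z$ in a Euclidean space,
\begin{equation}\label{equ:Ptolemy}
|x||y-z|\le|y||x-z|+|z||x-y|.
\end{equation}
For nonzero points, this is the triangle inequality for their images under $x\mapsto x/|x|^{2}$, since the images of $x$ and $y$ are at distance $\frac{|x-y|}{|x||y|}$.

\textbf{Hausdorff--Young inequality.} For $2\le q\le\infty$ and $\frac1q+\frac1{q'}=1$,
\begin{equation}\label{equ:HY}
\n{\hat\phi}_{L^{q}(\R)}\lesssim\n{\phi}_{L^{q'}(\R)}.
\end{equation}

\textbf{Sobolev and product estimates} (see \cite[Appendix A]{Tao}). On $\R^{d}$,
\begin{align}
\n{\phi}_{L^{p}}&\lesssim\n{\phi}_{H^{s}},&&0\le s<\tfrac d2,\quad\tfrac1p=\tfrac12-\tfrac sd,\label{equ:Sobolev}\\
\n{\phi\psi}_{H^{s}}&\lesssim\n{\phi}_{H^{s}}\n{\psi}_{L^{\infty}}+\n{\phi}_{L^{\infty}}\n{\psi}_{H^{s}},&&s\ge0.\label{equ:Moser}
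\end{align}
For $d=2,3$, the proof of the theorem uses \eqref{equ:Moser} only with $0\le s\le1$. In that range it is immediate from the description of $H^{s}$ by first differences.

\begin{thebibliography}{99}

\bibitem{ADVW}
R.~Alexandre, L.~Desvillettes, C.~Villani, and B.~Wennberg.
\newblock Entropy dissipation and long-range interactions.
\newblock {\em Arch. Ration. Mech. Anal.}, 152(4):327--355, 2000.

\bibitem{AC}
R.~J. Alonso and E.~Carneiro.
\newblock Estimates for the {B}oltzmann collision operator via radial symmetry and {F}ourier transform.
\newblock {\em Adv. Math.}, 223(2):511--528, 2010.

\bibitem{AMSY}
R.~Alonso, Y.~Morimoto, W.~Sun, and T.~Yang.
\newblock De {G}iorgi argument for weighted $L^{2}\cap L^{\infty}$ solutions to the non-cutoff {B}oltzmann equation.
\newblock arXiv:2010.10065, 2020.

\bibitem{CDP}
T.~Chen, R.~Denlinger, and N.~Pavlovi\'{c}.
\newblock Local well-posedness for {B}oltzmann's equation and the {B}oltzmann hierarchy via {W}igner transform.
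\newblock {\em Comm. Math. Phys.}, 368(1):427--465, 2019.

\bibitem{CGSZ}
X.~Chen, Y.~Guo, S.~Shen, and Z.~Zhang.
\newblock Sharp $H_{x}^{s}$ ill-posedness of the hard-sphere {B}oltzmann equation.
\newblock arXiv:2606.01331, 2026.

\bibitem{CH}
X.~Chen and J.~Holmer.
\newblock Well/ill-posedness bifurcation for the {B}oltzmann equation with constant collision kernel.
\newblock arXiv:2206.11931, 2022.

\bibitem{CSZ}
X.~Chen, S.~Shen, and Z.~Zhang.
\newblock Well/ill-posedness of the {B}oltzmann equation with soft potential.
\newblock arXiv:2310.05042, 2023.

\bibitem{HLPZ}
X.~Hu, S.~Liu, H.~Peng, and Y.~Zhou.
\newblock Low-regularity global well-posedness for the {B}oltzmann equation near vacuum.
\newblock arXiv:2604.04526, 2026.

\bibitem{KS}
S.~Kaniel and M.~Shinbrot.
\newblock The {B}oltzmann equation. {I}. {U}niqueness and local existence.
\newblock {\em Comm. Math. Phys.}, 58(1):65--84, 1978.

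\bibitem{KM}
S.~Klainerman and M.~Machedon.
\newblock On the uniqueness of solutions to the {G}ross-{P}itaevskii hierarchy.
\newblock {\em Comm. Math. Phys.}, 279(1):169--185, 2008.

\bibitem{N}
A.~Niesdroy.
\newblock Global well-posedness of the {B}oltzmann equation via bilinear estimates.
\newblock arXiv:2607.10143, 2026.

\bibitem{Tao}
T.~Tao.
\newblock {\em Nonlinear dispersive equations: local and global analysis}, volume 106 of {\em CBMS Regional Conference Series in Mathematics}.
\newblock American Mathematical Society, Providence, RI, 2006.

\end{thebibliography}

\end{document}
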